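\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}[1]{|\!|\!|#1|\!|\!|}

\title[Low regularity semilinear waves]{Low regularity thresholds for the semilinear wave equation on hyperbolic and Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We lower the regularity needed for local well--posedness of the wave equation with a small power nonlinearity, on hyperbolic and Euclidean spaces of dimension $n\ge4$. On an explicit range of powers, the new threshold is optimal for Lipschitz dependence on the data. We also prove norm inflation in part of the region where Tao had conjectured well--posedness.
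\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the least Sobolev regularity $\sigma$ for which the Cauchy problem
\begin{equation}\label{NLW}
\partial_t^2u+D^2u=F(u),\qquad (u,\partial_tu)|_{t=0}=(f,g)
\end{equation}
is locally well--posed, when $n\ge4$ and $F$ is a power of small order $\gamma=1+\beta$. Here $D^2=-\Delta$ on $\R^n$, and $D^2=-\Delta_{\Hn}-\rho^2$ with $\rho=\frac{n-1}2$ on the hyperbolic space $\Hn$.

On $\R^n$, concentration along light rays imposes the condition
\[
\sigma\ge C_2(\gamma)=\tfrac{n+1}4-\tfrac1\beta .
\]
Set $\gamma_1=1+\frac3n$ and $\gamma_2=\frac{(n+1)^2}{(n-1)^2+4}<2$. Strichartz estimates \cite{Ka,LS,KT} reach the curve $C_2$ when $\gamma_2\le\gamma\le\frac{n+3}{n-1}$, and every $\sigma>0$ when $\gamma\le\gamma_1$. For $\gamma_1<\gamma<\gamma_2$ they require
\[
\sigma\ge C_1(\gamma)=\tfrac{n+1}4\bigl(1-\tfrac{n+5}{2n\gamma-n-1}\bigr).
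\]
By means of two--scale Lebesgue spaces, Tao \cite{Tao} replaced $C_1$ by $\max\{C_T,C_2\}$, where
\[
C_T(\gamma)=\tfrac{n\beta-3}{4\gamma-2}.
\]
As far as we know, this is still the best result. Tao put forward the conjecture that well--posedness persists down to $\max\{0,C_2\}$. He suggested looking for regularity along null directions and using $X^{s,b}$ spaces, and pointed to the non--algebraic nature of $F$ as the obstacle.

On $\Hn$, dispersive estimates for \eqref{NLW} go back to Tataru \cite{Ta}. Anker, Pierfelice and Vallarino \cite[Theorem 7.2]{APV1} proved local well--posedness for $\gamma_1<\gamma<\gamma_2$ and $\sigma\ge C_1(\gamma)$. Global results and extensions can be found in \cite{APV2,AP,SS}. We are not aware of any improvement of the curve $C_1$ on $\Hn$.

In this paper we treat both spaces together. We assume that $F:\C\to\C$ is $C^1$ in the real sense, with
\begin{equation}\label{F}
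F(0)=0,\qquad F'(0)=0,\qquad |F'(u)-F'(v)|\le C\,|u-v|^\beta .
\end{equation}
This is stronger than the Lipschitz type condition of \cite{Tao,APV1}, but it holds for $\pm|u|^\gamma$ and $\pm|u|^{\gamma-1}u$. We prove (Theorem \ref{LWP}) that \eqref{NLW} is locally well--posed, with Lipschitz dependence on the data, above the curve
\begin{equation}\label{curves}
\sigma_*=\max\{C_\sharp,C_\flat,C_2\},\qquad
C_\sharp=\frac{n\beta-3}{6\gamma-4},\qquad
C_\flat=\frac{\gamma(n\beta-3)-\beta}{2(\gamma^2+\beta^2)} .
\end{equation}
This improves on \cite{APV1} for every $\gamma\in(\gamma_1,\gamma_2)$, and on \cite{Tao} whenever $C_T>C_2$. The curve $C_\flat$ plays no role when $n\le9$.

Conversely (Theorem \ref{IP}), whenever $\sigma_*=C_\sharp$, Lipschitz dependence fails below $\sigma_*$. Moreover, if $\gamma_1<\gamma\le\frac{n+5}{n+1}$, so that $C_2\le0$, norm inflation occurs for
\[
0\le\sigma<C_0(\gamma)=\tfrac{n\beta-3}{6\gamma-2},
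\]
even for the defocusing equation. Thus the exponent $\gamma_1$ is sharp and the conjecture of \cite{Tao} is false, with the usual understanding that smooth data give rise to the finite energy solutions. For instance, if $n=4$ and $\gamma=\frac95$, then
\[
C_1=\tfrac5{94},\qquad C_T=\tfrac1{26},\qquad \sigma_*=C_\sharp=\tfrac1{34},\qquad C_0=\tfrac1{44},\qquad C_2=0 .
\]

The positive result rests on a cancellation. The product of a high frequency wave $w$ and of a transverse low frequency wave $v$ oscillates along the rays of $w$. Hence $\int F'(u)\,w\,v$ only depends on the increments of $F'(u)$ along these rays, and \eqref{F} bounds them by the increments of $u$. In Section \ref{Spaces} we reduce matters to Minkowski space and introduce spaces of Bourgain and Klainerman--Machedon type (see \cite{KS}). In Section \ref{Tubes} we estimate increments on tubes and prove weighted $L^2$ inequalities. These are in the spirit of the Morrey type estimates of \cite{RV}. They use the local $L^2$ norms of \cite{Tao}, the frequency cubes of \cite{KlT} and the dyadic time decomposition of \cite{KT}. In Section \ref{Tri} we combine them with a Whitney decomposition, as in \cite{TVV}, and in Section \ref{WP} we deduce well--posedness. The counterexamples of Section \ref{Ill} exploit a transfer from high to low frequencies, a mechanism used at negative regularity in \cite{CCT}. Here it is produced by almost parallel wave packets which beat inside a thin tube.

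Several questions are left open: the endpoint $\sigma=\sigma_*$, mere continuity of the flow in the rest of the region below $C_\sharp$, and the optimal curve for those powers where $C_\flat$ dominates in dimension $n\ge10$. We do not discuss the necessity of $C_2$ on $\Hn$.

\section{Coordinates and function spaces}\label{Spaces}

Throughout, $n\ge4$, $d=n-1$, $\gamma_1<\gamma<\gamma_2$, and $\M$ is $\Hn$ or $\R^n$. We write $P=\partial_t^2+D^2$ and $u[t]=(u(t),\partial_tu(t))$. On $\R^n$ the data space is $\E^s=H^s\times H^{s-1}$. On $\Hn$ it is the space of \cite{APV1},
\[
\E^s=H^{s-\frac12,\frac12}\times H^{s-\frac12,-\frac12},\qquad
H^{s,\tau}=(1+D^2)^{-s/2}D^{-\tau}L^2(\Hn).
\]
In both cases the free flow is a strongly continuous group on $\E^s$. The spaces $\E^s$ and $\E^{1-s}$ are dual for the pairing $\langle u[t],v[t]\rangle=\int(\partial_tu\;v-u\,\partial_tv)$. If $v$ is a free wave with $C_c^\infty$ data, then
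\begin{equation}\label{Green}
\langle u[t_2],v[t_2]\rangle-\langle u[t_1],v[t_1]\rangle=\int_{t_1}^{t_2}\!\!\int_\M (Pu)\,v .
\end{equation}

Realize $\Hn$ as the half--space $\{(x',y):y>0\}$, with origin $o=(0,1)$. The Rindler coordinates $z=(y\sinh t,\,x',\,y\cosh t)$ identify $\R\times\Hn$ with the wedge $\{z_n>|z_0|\}$ of $\R^{1+n}$. Since
\[
\Box=y^{-2}\bigl(\partial_t^2-(y\partial_y)^2\bigr)-\Delta_{x'},\qquad -D^2=(y\partial_y-\rho)^2+y^2\Delta_{x'},
\]
we have the classical identities (used recently in \cite{WY})
\begin{equation}\label{conf}
Pu=y^{\rho+2}\,\Box\,(y^{-\rho}u),\qquad dt\,d\mathrm{vol}=y^{-n-1}dz .
\end{equation}
When $\M=\R^n$, we take $z=(t,x)$ and replace $y$ by $1$.

Let $Y^{s,b}(\M)$ be the space of distributions on $\R\times\M$ with norm
\[
\bigl\|(1+|\tau|+D)^s\,(1+||\tau|-D|)^b\,\hat u\bigr\|_{L^2},
\]
where $\tau$ is dual to $t$. On $\R^{1+n}$ we also use the space $X^{s,b}$ with weight $\langle\xi\rangle^s\langle|\tau|-|\xi|\rangle^b$. It contains $Y^{s,b}$ if $s\ge0$. Recall that Lorentz boosts and multiplication by $C_c^\infty$ functions preserve $Y^{s,b}(\R^n)$, and that multiplication by $\one_{t>0}$ is bounded on $X^{s,b}$ if $0\le b<\frac12$.

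Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$, and let $P^{-1}$ be the retarded solution operator. If $f$ is supported in $0\le t\le1$, then
\begin{equation}\label{linear}
\|\chi(t)P^{-1}f\|_{Y^{s,b}}\lesssim\|f\|_{Y^{s-1,b-1}} .
\end{equation}
Indeed $P^{-1}=e^t((\partial_t+1)^2+D^2)^{-1}e^{-t}$, the middle symbol has modulus $\langle\tau+D\rangle^{-1}\langle\tau-D\rangle^{-1}$, and time cutoffs are bounded on all these spaces.

Choose isometries $g_j$ such that the balls $B(g_jo,1)$ cover $\M$ and the balls $B(g_jo,\frac12)$ are disjoint. Let $u_j$ denote $u(t,g_jx)$ in the coordinates $z$. Fix $\psi\in C_c^\infty((-2,2)\times\M)$ equal to $1$ on $[0,1]\times B(o,2)$, and set
\[
\loc u_{s,b}=\Bigl\{\sum\nolimits_j\|\psi u_j\|_{Y^{s,b}(\R^n)}^{\gamma+1}\Bigr\}^{1/(\gamma+1)} .
\]

\begin{lemma}\label{local}
Let $0\le s,b\le1$. Then $\loc u_{s,b}\lesssim\|u\|_{Y^{s,b}(\M)}$. If $u$ is a free wave, then $\loc u_{s,b}\lesssim\|u[0]\|_{\E^s}$.
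\end{lemma}

\begin{proof}
In terms of space--time Sobolev norms, $Y^{s,0}=H^s$ and $\|u\|_{Y^{s,1}}\asymp\|u\|_{H^s}+\|Pu\|_{H^{s-1}}$. By \eqref{conf}, the operator $\Box\psi-y^{-2}\psi P$ has order one and compactly supported coefficients. Thus $u\mapsto(\psi u_j)$ maps $Y^{s,b}(\M)$ into $\ell^2Y^{s,b}(\R^n)$ when $s,b\in\{0,1\}$. The first claim follows by interpolation, since $\ell^2\subset\ell^{\gamma+1}$.

Let $u$ be a free wave. If $\M=\R^n$, or if the spectrum of the data lies in $\{D\ge1\}$, apply the first claim to $\chi u\in Y^{s,1}(\M)$. If $\M=\Hn$ and the spectrum lies in $\{D\le1\}$, use the inclusion $H^{k,1/2}\subset H^{k+1/2}+\bigcap_{l,\,q>2}W^{l,q}$ of \cite[Lemma 3.2]{APV1}. It shows that $u$ and its derivatives are bounded in $L^{\gamma+1}(\Hn)$ uniformly in $t$, which is enough.
\end{proof}

\section{Estimates on tubes}\label{Tubes}

In this section we work in Minkowski space, with coordinates $z=(t,x)$. Fix $0<\sigma<\frac12$ and set
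\begin{equation}\label{param}
\nu=\min\bigl\{4\sigma,\tfrac{1+2\sigma\beta}\gamma\bigr\},\qquad
\delta=\tfrac\beta2(\nu-2\sigma),\qquad b=\tfrac12-\delta .
\end{equation}
Then
\begin{equation}\label{rel}
2\sigma<\nu\le4\sigma,\qquad \nu+2\delta\le1,\qquad
2\delta\gamma\le\beta(1-2\sigma),\qquad 4\delta\le1-2\sigma .
\end{equation}
Every function is a sum $u'+\overline{u''}$, where the spectra of $u'$ and $u''$ lie in $\{\tau\le0\}$. For such functions the modulation $||\tau|-|\xi||$ is $\mu=|\tau+|\xi||$.

Let $M\ge1$ and $\theta\le1$ be dyadic numbers with $R=M\theta^2\ge1$. For $r,L\ge1$ put
\[
H(r,L)=L\Bigl(\frac RL\Bigr)^{2\delta}\Bigl(\frac rL\Bigr)^\nu,\qquad
H_0(r,L)=L\Bigl(\frac RL\Bigr)^{2\delta}\Bigl(\frac{r^2}L\Bigr)^{2\sigma}.
\]

\subsection{Increments along light rays}
Given $\omega\in\mathbb S^{n-1}$, let $x^\perp$ be the component of $x$ orthogonal to $\omega$, and let $\T$ be any translate of
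\begin{equation}\label{tube}
\{\,|t|\le L/R,\ \ |x^\perp|\le r\theta/R,\ \ |x\cdot\omega-t|\le r/M\,\}.
\end{equation}
We write $\Delta_{h,\omega}u=u(\,\cdot+\frac hR(1,\omega))-u$, $\ \kappa=|\xi|/M$ and $\alpha=\theta^{-1}\bigl|\frac\xi{|\xi|}-\omega\bigr|$.

\begin{lemma}\label{incr}
If $\|u\|_{X^{\sigma,b}}\le1$, then
\[
\int_\T|\Delta_{h,\omega}u|^2\lesssim\langle h\rangle^2\,\frac{\log 2R}{R\,M^{2\sigma}}\,H(r,L),\qquad
\int_\T|u|^2\lesssim\frac{\log 2R}{R\,M^{2\sigma}}\,H_0(r,L).
\]
\end{lemma}

\begin{proof}
We may assume that $\tau\le0$ on the spectrum of $u$. The symbol of $\Delta_{h,\omega}$ is $O(\langle h\rangle\min\{1,\kappa\alpha^2+\mu/R\})$. The Sobolev and H\"older inequalities in the variable $x\cdot\omega$ give
\[
\int_\T|U|^2\lesssim(r/M)^{2\sigma}\,\|U\|_{L^2_tH^\sigma_x}^2 .
\]
Hence the region $\mu\ge R$ contributes $O((r/M)^{2\sigma}R^{-2b})$ to both integrals. So does the region $\kappa\alpha^2\le\mu/R\le1$ to the first one, up to a factor $\langle h\rangle^2$. This is acceptable because $H,H_0\ge R^{2\delta}r^{2\sigma}$.

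Split the rest into $O(\log2R)$ pieces with $\langle\mu\rangle\asymp K$. A function $U$ with such a spectrum is a superposition of modulated free waves. Lemma A.1, the Cauchy--Schwarz inequality and the trivial $L^2$ bound yield
\[
\int_\T|U|^2\lesssim\frac KR\int\mathfrak m\,|\hat U|^2,\qquad
\mathfrak m=\min\Bigl\{L,\frac RK,\frac r\alpha,\frac r{\alpha^2},\kappa r^2\Bigr\}.
\]
As $1\le4\sigma/\nu\le2$, we have $\mathfrak m\le r\alpha^{-4\sigma/\nu}$. Taking geometric means,
\[
\mathfrak m\le L^{1-2\delta-\nu}(R/K)^{2\delta}\,r^\nu\alpha^{-4\sigma},\qquad
\mathfrak m\le L^{1-2\delta-2\sigma}(R/K)^{2\delta}(\kappa r^2)^{2\sigma}.
\]
The second bound gives the second estimate. The first bound gives the first estimate, since the squared symbol is now $O(\langle h\rangle^2(\kappa\alpha^2)^{2\sigma})$.
\end{proof}

\subsection{Weighted estimates}
Fix a direction $\omega_0$, say the first basis vector, and change variables:
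\begin{equation}\label{scale}
Z=(Z_0,Z')=(Rt,\ M(x_1-t),\ M\theta x^\perp),\qquad dZ=RJ\,dz,\quad J=M^{\frac{n+1}2}R^{\frac d2}.
\end{equation}
In this subsection, norms refer to $dZ$. We only consider sets $\Omega$ of directions $\omega$ with $|\omega-\omega_0|\lesssim\theta$. The vector $(1,\omega)/R$ becomes a vector $e_\omega$ of bounded length, with time component $1$. An \emph{$\Omega$--tube of size $(r,L)$} is a translate of
\[
\{he_\omega+(0,Z'):|h|\le L,\ |Z'|\le r\},\qquad\omega\in\Omega .
\]
It is contained in a tube \eqref{tube} of direction $\omega$ and of comparable size.

Let $\lambda\ge1$ and $1\le T\le R$ be dyadic. We say that $w\in L^2$ has \emph{type $(\lambda,T,\Omega)$} if on its spectrum $|\xi|\asymp\lambda M$, $\xi/|\xi|\in\Omega$ and, in case $T>1$, $\mu\le R/T$.

Fix a Schwartz function $\eta\ge0$ with spectrum in a small ball. By Poisson's formula we can normalize it so that its translates $\eta_k=\eta(\cdot-k)$, $k\in\Z^{1+n}$, satisfy $\sum\eta_k^3=1$.

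For $E\subset\Z^{1+n}$, let $n_E(r,L)$ be the largest number of points of $E$ in an $\Omega$--tube of size $(r,L)$. Let $p_E(r,L)$ be the largest number of distinct time coordinates of such points. Set $c_E=\min\{p_E,\,r^{-d/2}n_E\}$.

\begin{lemma}\label{weighted}
If $w$ has type $(\lambda,T,\Omega)$, then
\[
\sum_{k\in E}\|\eta_kw\|_2^2\lesssim\frac1T\sum_{1\le\ell\le T}c_E(\varrho,\ell)\;\|w\|_2^2,
\]
where $\ell$ is dyadic and $\varrho=\max\{1,\ell/\lambda\}$.
\end{lemma}

\begin{proof}
The case $T=1$ is trivial. In the new variables, free waves have the phase $Z'\cdot\zeta-Z_0\Phi(\zeta)$, where
\[
\Phi(\zeta)=\theta^{-2}\Bigl(\sqrt{\zeta_1^2+\theta^2|\zeta^\perp|^2}-\zeta_1\Bigr).
\]
Near the spectrum of $w$ we have $|\zeta|\asymp\lambda$ and $|\nabla^j\Phi|\lesssim\lambda^{1-j}$, and the Hessian of $\Phi$ has $d$ eigenvalues $\gtrsim1/\lambda$. For $\theta\asymp1$ this follows from homogeneity. For small $\theta$ we have $\zeta_1\asymp\lambda$, and it follows from the formula $\Phi=|\zeta^\perp|^2/(\zeta_1+\sqrt{\zeta_1^2+\theta^2|\zeta^\perp|^2})$.

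Split $w=\sum w_q$ along cubes $q$ of small fixed size in $\zeta$. The functions $\eta_kw_q$ are almost orthogonal in $q$, so we may assume that $w=w_q$. Pick $\zeta_q$ in its spatial spectrum. Then $(1,\nabla\Phi(\zeta_q))=e_\omega$ for some $\omega\in\Omega$. By the decay of $\eta$ and translation invariance, it suffices to bound $\int_{\tilde E}|w|^2$, where $\tilde E=E+[0,1)^{1+n}$.

Take a bump function $a\ge\one_q$, and $\phi\in C_c^\infty(-1,1)$ with $\hat\phi\ge\one_{[-1,1]}$. By the $TT^*$ argument, it is enough to bound the convolution with $T^{-1}\phi(Z_0/T)\,\mathsf k(Z)$ on $L^2(\tilde E)$, where
\[
\mathsf k(Z)=\int e^{i(Z'\cdot\zeta-Z_0\Phi(\zeta))}a(\zeta)\,d\zeta .
\]
Consider the part $\ell/2<|Z_0|\le\ell$ of this kernel, or $|Z_0|\le1$ if $\ell=1$. Put $X=Z'-Z_0\nabla\Phi(\zeta_q)$. Stationary phase gives $|\mathsf k|\lesssim\varrho^{-d/2}$, and $\mathsf k=O(|X|^{-\infty})$ for $|X|\ge C\varrho$. Moreover $\mathsf k(Z_0,\cdot)$ defines a uniformly bounded operator on $L^2(\R^n)$.

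Tile $\R^{1+n}$ by boxes $B_i$, $i\in\Z^{1+n}$, of size $\ell$ in $Z_0$ and $\varrho$ in $X$. Consider the block of our operator which maps $L^2(\tilde E\cap B_{i'})$ to $L^2(\tilde E\cap B_i)$. By the fixed time bounds and the Cauchy--Schwarz inequality in time, its norm is $O(T^{-1}p_E\langle i-i'\rangle^{-\infty})$. Its Hilbert--Schmidt norm is $O(T^{-1}\varrho^{-d/2}n_E\langle i-i'\rangle^{-\infty})$. We conclude by Schur's test and by summing over $\ell$.
\end{proof}

The next lemma expresses a competition. A low frequency wave concentrates best on a set which forms large clusters, but then a light ray can meet only few of these clusters.

\begin{lemma}\label{lattice}
Let $w_1$ have type $(\lambda,T_1,\Omega)$ and $w_2$ have type $(1,T_2,\Omega')$. Let $\tilde H$ be $H$ or $H_0$. Assume that $W_k\ge0$ and $\sum_{k\in\T}W_k\le\tilde H(r,L)$ for all $\Omega$--tubes $\T$ of any size $(r,L)$. Then
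\[
\sum_kW_k^{\beta/2}\|\eta_kw_1\|_2\|\eta_kw_2\|_2\lesssim(\log2R)^C\Bigl(\frac S{T_1T_2}\Bigr)^{1/2}\|w_1\|_2\|w_2\|_2,
\]
where, with $r=\max\{m,\ell/\lambda\}$ and $L=\max\{m,\ell\}$,
\[
S=\max_{1\le\ell\le T_1,\ 1\le m\le T_2}\ m\,\ell\,r^{-d\beta/2}\bigl(\tilde H(r,L)/L\bigr)^\beta .
\]
\end{lemma}

\begin{proof}
We have $W_k\le R$ and $S\ge1$, so the terms with $W_k\le R^{-2/\beta}$ are harmless. At a logarithmic cost we may thus restrict the sum to a level set $E=\{k:W\le W_k<2W\}$. Let $Q(k,m)=\{k':|k'-k|_\infty\le m\}$, and define for $k\in E$
\[
A(k)=\max_{m\le T_2\ \text{dyadic}}\ \min\bigl\{m,\ m^{-d/2}\,\#(E\cap Q(k,m))\bigr\}\in[1,T_2].
\]
At a further logarithmic cost, we restrict to a subset $E'$ on which $A\le A(k)<2A$ and the maximum is attained at a common value $m$. Thus
\begin{equation}\label{heavy}
A\le m,\qquad \#(E\cap Q(k,m))\ge A\,m^{d/2}\quad\forall\,k\in E'.
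\end{equation}

A tube of size $(m',m')$, with $m'\le T_2$, meets $E'$ inside $O(1)$ cubes $Q(k,m')$ centered in $E'$. Hence $c_{E'}(m',m')\lesssim A$, and Lemma \ref{weighted} gives
\[
\sum\nolimits_{k\in E'}\|\eta_kw_2\|_2^2\lesssim(\log 2R)\,A\,T_2^{-1}\|w_2\|_2^2 .
\]
By the Cauchy--Schwarz inequality and Lemma \ref{weighted} for $w_1$, it remains to show that
\begin{equation}\label{goal}
W^\beta A\,c_{E'}(\varrho,\ell)\lesssim S\qquad\forall\,\ell\le T_1 .
\end{equation}

\emph{Case 1}: $\varrho\ge m$. Then $(r,L)=(\varrho,\ell)$, $p_{E'}\lesssim\ell$ and $n_{E'}\le\tilde H(r,L)/W$. Therefore $c_{E'}\lesssim\ell^{1-\beta}(r^{-d/2}\tilde H/W)^\beta$. This gives \eqref{goal}, as $A\le m$.

\emph{Case 2}: $\varrho<m$. Then $r=m$. In an $\Omega$--tube of size $(\varrho,\ell)$, choose a maximal family of points $k\in E'$ whose time coordinates are more than $2m$ apart. Let $j\lesssim L/m$ be their number. The cubes $Q(k,m)$ are disjoint and lie in an $\Omega$--tube of size $(Cm,CL)$. By \eqref{heavy}, $jAm^{d/2}W\lesssim\tilde H(m,L)$. The number of time coordinates of $E'$ in our tube is therefore
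\[
\lesssim\min\{\ell,jm\}\lesssim\ell\Bigl(\frac{jm}L\Bigr)^\beta\lesssim\ell\Bigl(\frac{m^{1-d/2}\,\tilde H(m,L)}{A\,W\,L}\Bigr)^\beta .
\]
This gives \eqref{goal}, as $A^{1-\beta}m^\beta\le m$.
\end{proof}

\section{The nonlinear estimate}\label{Tri}

Let $G:\C\to\C$ satisfy $G(0)=0$ and $|G(u)-G(v)|\le|u-v|^\beta$.

\begin{theorem}\label{trilinear}
Let $\sigma_*(\gamma)<\sigma<s<\frac12$, and define $b$ by \eqref{param}. There exists $\varepsilon>0$ such that, for every Schwartz function $v$,
\[
\Bigl|\int_{\R^{1+n}}G(u)\,w\,v\,dz\Bigr|\lesssim\|u\|_{X^{\sigma,b}}^\beta\,\|w\|_{X^{s,b}}\,\|v\|_{X^{1-s-\varepsilon,1-b}} .
\]
\end{theorem}

\begin{proof}
Normalize $\|u\|_{X^{\sigma,b}}=1$. We may assume that $\tau\le0$ on the spectra of $w$ and $v$, provided that we allow conjugates in the integral $I$ under study. Decompose $w$ and $v$ dyadically in $\langle\xi\rangle$. Call $w_1$ the factor with the higher frequency $N=\lambda M$, and $w_2$ the factor with the lower frequency $M$. We shall prove that, for some $\varepsilon_1>0$,
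\begin{equation}\label{dyadic}
|I|\lesssim M^{1-\varepsilon_1}\,\|w\|_{X^{0,b}}\|v\|_{X^{0,1-b}}\times
\begin{cases}\lambda^\sigma&\text{if }w=w_1,\\ \lambda^{1/2}&\text{if }w=w_2.\end{cases}
\end{equation}
Since $\sigma<s<\frac12$, these bounds can be summed if $\varepsilon<\min\{\varepsilon_1,\frac12-s\}$.

If $M\lesssim1$, we use $v\in L^\infty_tL^2_x$ and Bernstein's inequality for $w_2$ to bound $wv$ in $L^1\cap L^2$. As $G(u)\in L^{2/\beta}$, this proves \eqref{dyadic}. From now on $M$ is large.

\smallskip
\emph{Step 1: Decomposition.}
Restrict $w$ and $v$ to dyadic modulations $K_w/2<\langle\mu\rangle\le K_w$ and $K_v/2<\langle\mu\rangle\le K_v$, and put $K=\max\{K_w,K_v\}$. Let $C_*$ be a large constant. Let $\theta_0\le1$ be the smallest dyadic number with $M\theta_0^2\ge C_*K$, or $\theta_0=1$ if there is none.

A Whitney decomposition stopped at scale $\theta_0$ splits $\mathbb S^{n-1}\times\mathbb S^{n-1}$ into products $\Omega\times\Omega'$, each with a dyadic scale $\theta\in[\theta_0,1]$. Here $\Omega\cup\Omega'$ has diameter $O(\theta)$, and $\operatorname{dist}(\Omega,\Omega')\gtrsim\theta$ if $\theta>\theta_0$. At each scale these sets have bounded overlap. At the cost of a factor $\log M$, we may thus assume that the directions of $w_1$ lie in $\Omega$ and those of $w_2$ in $\Omega'$.

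Put $R=M\theta^2$, $T_w=\max\{1,R/K_w\}$ and $T_v=\max\{1,R/K_v\}$. We also write these two numbers as $T_1,T_2$, according to the labels $w_1,w_2$. Then $w_1$ and $w_2$ have the types required in Lemma \ref{lattice}. Note that $\min\{T_1,T_2\}\lesssim1$ if $\theta=\theta_0$.

Assume that $\theta>\theta_0$, so that $K\le R/C_*$. We use the identity
\[
\tau+\omega\cdot\xi=(\tau+|\xi|)-\tfrac12|\xi|\,\bigl|\tfrac\xi{|\xi|}-\omega\bigr|^2 .
\]
It shows that $2cR\le|\tau+\omega\cdot\xi|\le CR$ on the spectrum of $w_2$, for all $\omega\in\Omega$. Let $c'$ be a small constant. Using congruence classes of a fine grid, split $\Omega$ into $O(1)$ subsets, in each of which any two points are at distance
\[
\text{either }\le c'(R/N)^{1/2}\quad\text{or }\ge(R/N)^{1/2}/c' .
\]
Replace $\Omega$ by one of these subsets. For $\omega\in\Omega$, the quantity $|\tau+\omega\cdot\xi|$ is then either $\le cR$ or $\ge2CR$ on the spectrum of $w_1$, if $C_*$ is large enough. Consequently
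\begin{equation}\label{nonres}
|\tau+\omega\cdot\xi|\ge cR\quad\text{on the spectra of $w_1w_2$ and $w_1\overline{w_2}$, for \emph{every} $\omega\in\Omega$.}
\end{equation}

\emph{Step 2: Cancellation.}
Pass to the variables \eqref{scale} and insert $1=\sum\eta_k^3$. Suppose first that $\theta>\theta_0$. Take a Schwartz function $\phi$ on $\R$ with integral $1$ and spectrum in $(-\frac c2,\frac c2)$. The spectrum of $\eta$ being small, \eqref{nonres} shows that $\eta_k^3wv$ has zero integral against $\int\phi(h)\,G(u)(\cdot+he_\omega)\,dh$. Subtract this average from $G(u)$, and apply H\"older's inequality. Since $\omega\in\Omega$ may depend on $k$, we get
\begin{equation}\label{cell}
\Bigl|\int G(u)\,\eta_k^3\,wv\,dZ\Bigr|\lesssim W_k^{\beta/2}\,\|\eta_k^2wv\|_2,\qquad
W_k=\inf_{\omega\in\Omega}\int|\phi(h)|\,\|\eta_k\Delta_{h,\omega}u\|_2^2\,dh .
\end{equation}
In this case we set $\tilde H=H$. If $\theta=\theta_0$, the inequality in \eqref{cell} holds with $W_k=\|\eta_ku\|_2^2$, and we set $\tilde H=H_0$. In both cases, Lemma \ref{incr} and the decay of $\eta$ give, for all $\Omega$--tubes,
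\[
\sum\nolimits_{k\in\T}W_k\lesssim(\log M)\,JM^{-2\sigma}\tilde H(r,L).
\]

For fixed $\zeta$, the time frequencies of $\eta_kv$ lie in an interval of length $O(1+K_v/R)$. The spatial frequencies of $\eta_kw_2$ are bounded. Bernstein's inequality, in time for the former and in space for the latter, gives
\[
\|\eta_k^2wv\|_2\lesssim(1+K_v/R)^{1/2}\,\|\eta_kw\|_2\,\|\eta_kv\|_2 .
\]
We apply Lemma \ref{lattice} and return to the original variables. Since $4\delta\le1$,
\[
\frac{1+K_v/R}{T_vT_w}\,K_w^{-2b}K_v^{-2(1-b)}\lesssim R^{-2}\Bigl(\frac{T_v}{T_w}\Bigr)^{2\delta}\min\Bigl\{1,\frac MK\Bigr\}^{2\delta}.
\]
Therefore
\begin{equation}\label{Isq}
|I|^2\lesssim(\log M)^C\min\Bigl\{1,\frac MK\Bigr\}^{2\delta}\frac{J^\beta}{M^{2\sigma\beta}R^2}\Bigl(\frac{T_v}{T_w}\Bigr)^{2\delta}S\ \|w\|_{X^{0,b}}^2\|v\|_{X^{0,1-b}}^2 .
\end{equation}

\emph{Step 3: Modulations.}
Let $m,\ell,r,L$ be as in the definition of $S$. Note that $1\le r\le L\le R$ and $L/r\le\lambda$. With $B=rL(R/L)^{2\delta}$, we claim that
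\begin{equation}\label{claim}
\Bigl(\frac{T_v}{T_w}\Bigr)^{2\delta}m\,\ell\,\Bigl(\frac{\tilde H}H\Bigr)^\beta\lesssim
\begin{cases}B&\text{if }w=w_1,\\ B\,(L/r)^{4\delta}&\text{if }w=w_2.\end{cases}
\end{equation}
Indeed, $(T_v/T_w)^{2\delta}m\ell$ is at most $T_2^{2\delta}m\,\ell^{1-2\delta}$ in the first case and $R^{2\delta}m^{1-2\delta}\ell$ in the second. If $\theta>\theta_0$, the claim follows from $m\le r$ and $\ell\le L$. If $\theta=\theta_0$, then $(\tilde H/H)^\beta=(L/r)^{2\delta}r^{2\sigma\beta}$, and we use $2\delta+2\sigma\beta=\nu\beta\le1$ as follows.
\begin{itemize}
\item If $T_1\lesssim1$, then $\ell\asymp1$ and $m\asymp r\asymp L$. The left side of \eqref{claim} is $\lesssim R^{2\delta}r^{1+2\sigma\beta}\lesssim B$.
\item If $T_2\lesssim1$, then $m\asymp1$. In the first case the left side is $\lesssim L\,r^{2\sigma\beta}\le B$. In the second it is $\lesssim R^{2\delta}L\,(L/r)^{2\delta}r^{2\sigma\beta}=B\,(L/r)^{4\delta}r^{\nu\beta-1}$.
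\end{itemize}

\emph{Step 4: Exponents.}
A direct computation gives
\begin{equation}\label{exp}
\frac{J^\beta}{M^{2\sigma\beta}R^2}\,B\,r^{-d\beta/2}\Bigl(\frac HL\Bigr)^\beta
=M^2\Bigl(\frac Lr\Bigr)^{2\sigma}\Bigl(\frac{Mr}R\Bigr)^{a_1}\Bigl(\frac RL\Bigr)^{a_2}\Bigl(\frac Lr\Bigr)^{a_3},
\end{equation}
where
\[
a_1=\tfrac{n+1}2\beta-2\sigma\beta-2,\quad
a_2=n\beta-2\sigma\beta-4+2\delta\gamma,\quad
a_3=n\beta-3-2\sigma\gamma-\nu\beta .
\]
The inequality $a_1<0$ means that $\sigma>C_2$. By \eqref{rel}, $a_2\le2a_1$. The inequality $a_3<0$ means that $\sigma>\max\{C_\sharp,C_\flat\}$, the two curves corresponding to the two expressions for $\nu$.

The last three bases in \eqref{exp} are at least $1$, and their product is $M$. Hence \eqref{exp} is at most $M^{2-3\varepsilon_1}\lambda^{2\sigma}$ for some $\varepsilon_1>0$. Insert this bound and \eqref{claim} into \eqref{Isq}, and recall that $2\sigma+4\delta\le1$. The sum over $K_w$ and $K_v$ costs a power of $\log M$, and we obtain \eqref{dyadic}.
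\end{proof}

\begin{corollary}\label{onM}
Under the same assumptions, there exists $\varepsilon>0$ such that
\[
\Bigl|\int_{t_1}^{t_2}\!\!\int_\M G(u)\,w\,v\Bigr|\lesssim(t_2-t_1)^\varepsilon\,\loc u_{s,b}^\beta\,\loc w_{s,b}\,\loc v_{1-s,1-b}
\]
for all $0\le t_1<t_2\le1$ and all smooth $v$ whose support meets $[0,1]\times\M$ in a compact set.
\end{corollary}

\begin{proof}
Use a uniform partition of unity subordinate to the balls $B(g_jo,2)$. By H\"older's inequality in $j$, with $\frac{\beta+2}{\gamma+1}=1$, it suffices to work in one chart. There we absorb the cutoff and the density into $w$, which now has compact support.

The function $\one_{t_1<t<t_2}$ is the difference of the indicator functions of two half--spaces. Each is mapped to $\{z_0>0\}$ by a bounded boost, or by a translation. We place these cutoffs on $w$, which is allowed since $b<\frac12$. By Theorem \ref{trilinear}, the part of $v$ with space--time frequencies $\gtrsim\Lambda$ contributes $O(\Lambda^{-\varepsilon})$ times the product of the norms. The remaining part is $O(\Lambda^{(n+1)/2}\|v\|_2)$ pointwise, while
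\[
\|\one_{t_1<t<t_2}\,G(u)\,w\|_1\lesssim(t_2-t_1)^{(1-\beta)/2}\|u\|_2^\beta\|w\|_2 .
\]
Take for $\Lambda$ a small negative power of $t_2-t_1$.
\end{proof}

\section{Local well--posedness}\label{WP}

The curves \eqref{curves} cross at the powers
\[
\gamma_*=\frac{n+11+\sqrt{n^2+6n+73}}{2(n+3)},\qquad
\gamma_\sharp=\frac{3+\sqrt{n^2+n+9}}n .
\]
More precisely, elementary algebra gives
\begin{gather*}
C_2\le C_\sharp\iff\tfrac2\beta-\tfrac d2\ge\tfrac{2\beta}\gamma\iff\gamma\le\gamma_*,\\
C_\flat\le C_\sharp\iff\gamma\le\gamma_\sharp,\qquad\quad
C_\flat\le C_2\iff\tfrac2\beta-\tfrac d2\le\beta\gamma .
\end{gather*}
Thus $\sigma_*=C_\sharp$ when $\gamma_1<\gamma\le\min\{\gamma_*,\gamma_\sharp\}$. If $4\le n\le9$, then $\sqrt2\le\gamma_*\le\gamma_\sharp$, so that $\sigma_*=C_\sharp$ up to $\gamma_*$ and $\sigma_*=C_2$ afterwards.

Tao's curve is the solution of $a_3=0$ with $2\sigma$ in place of $\nu$. Since $\nu>2\sigma$, we have $\max\{C_\sharp,C_\flat\}<C_T$. Moreover $\max\{C_T,C_2\}<C_1<\frac12$ on $(\gamma_1,\gamma_2)$.

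\begin{theorem}\label{LWP}
Let $\M=\Hn$ or $\R^n$, with $n\ge4$. Assume that $\gamma_1<\gamma<\gamma_2$, that $F$ satisfies \eqref{F}, and that $\sigma_*(\gamma)<\sigma<\frac12$. Then \eqref{NLW} is locally well--posed in $\E^\sigma$.

More precisely, for every bounded set of data in $\E^\sigma$, there exist $T>0$ and a Banach space $X_T$ such that $u\mapsto u[\cdot]$ embeds $X_T$ into $C([-T,T];\E^\sigma)$, the problem has a unique solution in $X_T$, and this solution is a Lipschitz function of the data. For small data one can take $T=1$.
\end{theorem}

\begin{proof}
By symmetry we consider $t\ge0$. Choose $\sigma_0\in(\sigma_*,\sigma)$, and apply Corollary \ref{onM} with $(\sigma_0,\sigma)$ in place of $(\sigma,s)$. Write $\loc\cdot=\loc\cdot_{\sigma,b}$.

Let $f=\one_{[t_1,t_2]}(F(u)-F(\tilde u))$, and let $w$ be any function equal to $u-\tilde u$ for $t_1<t<t_2$. Then
\[
f=\one_{[t_1,t_2]}\int_0^1F'(\tilde u+h(u-\tilde u))\,w\,dh,
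\]
and the components of $F'$ are multiples of admissible functions $G$. We test $f$ first against $v\in C_c^\infty(\R\times\M)$, using \eqref{linear}, and next against free waves, using \eqref{Green}. With Lemma \ref{local}, this gives
\begin{equation}\label{contract}
\|\chi P^{-1}f\|_{Y^{\sigma,b}}+\sup_{0\le t\le1}\|(P^{-1}f)[t]\|_{\E^\sigma}
\lesssim(t_2-t_1)^\varepsilon\,(\loc u+\loc{\tilde u})^\beta\,\loc w .
\end{equation}
Applied to short subintervals, together with the strong continuity of the free flow, this estimate also shows that $(P^{-1}f)[t]$ is continuous in $\E^\sigma$.

Let $u^0$ be the free wave with the given data. By \eqref{contract} and Lemma \ref{local}, the map
\[
U\longmapsto\chi P^{-1}\bigl(\one_{[0,T]}F(u^0+U)\bigr)
\]
is a contraction on the ball of radius $A\ge\|u^0[0]\|_{\E^\sigma}$ in $Y^{\sigma,b}(\M)$, provided that $T\le1$ and $T^\varepsilon A^\beta$ is small. Its fixed point gives a solution $u=u^0+U$.

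Let $X_T$ consist of the restrictions to $[0,T]$ of all sums $u$ of a free wave with data in $\E^\sigma$ and of an element of $Y^{\sigma,b}(\M)$, such that $u[\cdot]\in C([0,T];\E^\sigma)$. We equip it with the sum of the quotient norm and of the uniform norm. Lipschitz dependence in $X_T$ follows from \eqref{contract}.

Finally, let $u,\tilde u\in X_T$ be solutions with the same data which agree on $[0,t_1]$, where $t_1\ge0$. Then we may take $w=\chi P^{-1}f$ in \eqref{contract}. This forces $w=0$ when $t_2-t_1$ is smaller than a constant independent of $t_1$. Uniqueness follows by iteration.
\end{proof}

\section{Ill--posedness}\label{Ill}

In this section $F(u)=-|u|^\beta u$, and the data are real, smooth and compactly supported. We call a solution on $[0,T]$ \emph{regular} if it belongs to $L^{\gamma+1}([0,T]\times\M)$ and is supported in the domain of influence of its data. The usual finite energy solutions are global and regular.

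\begin{theorem}\label{IP}
Let $\M=\Hn$ or $\R^n$, with $n\ge4$.
\begin{itemize}
\item[(A)] Let $\gamma_1<\gamma\le\min\{\gamma_*,\gamma_\sharp\}$ and $0\le\sigma<C_\sharp(\gamma)$. There are two sequences of regular solutions $u_M,\tilde u_M$, whose data tend to $0$ in $\E^\sigma$, such that for every $0<T\le1$
\[
\sup_{0\le t\le T}\frac{\|u_M[t]-\tilde u_M[t]\|_{\E^\sigma}}{\|u_M[0]-\tilde u_M[0]\|_{\E^\sigma}}\longrightarrow\infty .
\]
\item[(B)] Let $\gamma_1<\gamma\le\frac{n+5}{n+1}$ and $0\le\sigma<C_0(\gamma)$. There is a sequence of data tending to $0$ in $\E^\sigma$ whose regular solutions satisfy $\sup_{0\le t\le T}\|u_M[t]\|_{\E^\sigma}\to\infty$ for every $T>0$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $q=\gamma+1$ and $p=\frac{n+1}2\beta$. Since $\beta>\frac3n>\frac2{n-1}$, we have $\frac{2n}{n-1}<q<\frac{2(n+1)}{n-1}$. For such $q$, Harmse \cite{Ha} proved that the retarded operator $\Box^{-1}$ maps $L^{\tilde q}(\R^{1+n})$ into $L^q(\R^{1+n})$, where $\frac1{\tilde q}=\frac1q+\frac2{n+1}$. By \eqref{conf} and H\"older's inequality, for every compact set $\K\subset[0,1]\times\M$,
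\begin{equation}\label{Harmse}
|f|\le\one_\K|U|^\gamma\quad\Longrightarrow\quad
\|P^{-1}f\|_{L^q(\K)}\le C_\K\,\|U\|_{L^p(\K)}^\beta\|U\|_{L^q(\K)} .
\end{equation}

\emph{Step 1: The data.}
We use the coordinates $z=(z_0,z')$ of Section \ref{Spaces}, and denote by $\mathbf e_1,\mathbf e_2$ the first basis vectors of $\R^n$. Let $M\to\infty$ and set
\begin{gather*}
Y=M(z'-o-z_0\mathbf e_1),\qquad N_1=M^2\log M,\qquad N_2=M^3\log M,\\
K=\sqrt{2N_2M+M^2},\qquad
\vartheta=(\vartheta_0,\dots,\vartheta_3)=\bigl(N_1(z_1-z_0),\ N_2(z_1-z_0),\ Kz_2,\ Mz_0\bigr).
\end{gather*}
Let $\varphi\ge0$ be a Schwartz function with $\hat\varphi\in C_c^\infty(\R^n)$. Each of the four vectors
\[
\xi=N_1\mathbf e_1,\qquad 2N_2\mathbf e_1,\qquad N_2\mathbf e_1\pm K\mathbf e_2
\]
satisfies $M^2=o(|\xi|)$ and $\xi/|\xi|=\mathbf e_1+o(1/M)$. Hence $|\xi+M\zeta|-|\xi|-M\zeta_1\to0$ in $C^\infty_{\mathrm{loc}}$, and
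\[
e^{-iz_0\sqrt{-\Delta}}\bigl[e^{iz'\cdot\xi}\varphi(M(z'-o))\bigr]=e^{i(z'\cdot\xi-z_0|\xi|)}\,\{\varphi(Y)+o(1)\}.
\]
The error tends to $0$ in the Schwartz space of the variable $Y$, uniformly for bounded $z_0$. As $|N_2\mathbf e_1\pm K\mathbf e_2|=N_2+M$, the four phases are $\vartheta_0$, $2\vartheta_1$ and $\vartheta_1-\vartheta_3\pm\vartheta_2$. Given a constant $a\ge0$ and an amplitude $A=A(M)$, we combine real parts and obtain free waves
\[
U_a=A\,\{\varphi(Y)\,\Pi_a(\vartheta)+o(1)\},\qquad
\Pi_a(\vartheta)=a\cos\vartheta_0+\cos2\vartheta_1+\cos(\vartheta_1-\vartheta_3)\cos\vartheta_2 .
\]

Multiply the Cauchy data of $y^\rho U_a$ by a fixed cutoff on $\M$, equal to $1$ near $o$. Let $u_a^0$ be the free wave on $\M$ with these data. Let $\K_T\subset[0,T]\times\M$ be the domain of influence of the support of the cutoff. Then $u_a^0=y^\rho U_a+O(AM^{-\infty})$ on $\K_1$.

For data with fixed compact support and $0\le s\le1$, the norm of $\E^s$ is dominated by that of $H^s\times H^{s-1}$. For the second component on $\Hn$, this is dual to the inclusion $H^{\frac12-s,\frac12}\subset H^{1-s}_{\mathrm{loc}}$. Thus
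\begin{equation}\label{data}
\|u_a^0[0]\|_{\E^s}\lesssim AM^{-\frac n2}N_2^s,\qquad
\|u_a^0[0]-u_0^0[0]\|_{\E^s}\lesssim AM^{-\frac n2}N_1^s .
\end{equation}

\emph{Step 2: The test wave.}
Let $c_j(a)$ be the mean of $F(\Pi_a(\vartheta))\,e^{-ij\vartheta_3}$ over the torus $\mathbb T^4$. By Lemma A.2, we can fix $j\ge1$ and $a_*>0$ with $c_j(0)\ne0$ and $c_j(a_*)\ne c_j(0)$.

Take a nonzero bump function $\phi\ge0$ on $\R^{n-1}$, and set for $m$ near $j$
\[
\Phi_m(Y)=\int e^{iY\cdot\zeta}\,\phi(\zeta^\perp)\,d\zeta^\perp,\qquad
\zeta=\Bigl(\frac{|\zeta^\perp|^2-m^2}{2m},\ \zeta^\perp\Bigr).
\]
Here $\zeta$ runs over the paraboloid $|\zeta|-\zeta_1=m$. Thus $|\Phi_m(Y)|\lesssim\langle Y\rangle^{-d/2}$, and this majorant belongs to $L^q(\R^n)$. Choose $\mathsf g\in C_c^\infty(\R)$ such that $\check{\mathsf g}(z_0)=\int e^{-iz_0\tau}\mathsf g(\tau)\,d\tau$ is positive on $[0,1]$. Then
\[
V=\int\mathsf g(\tau)\,e^{-iz_0(jM+\tau)}\,\Phi_{j+\tau/M}(Y)\,d\tau
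\]
is a free wave, and $V=e^{-ij\vartheta_3}\{\check{\mathsf g}(z_0)\Phi_j(Y)+o(1)\}$ in $L^q(dY)$, uniformly in $z_0$.

The Fourier transform of $V$ in $Y$ is $O(M)$ and is supported in a set of measure $O(1/M)$, on which $|\zeta|\asymp1$. Cutting off the data of $y^\rho V$ outside a large fixed ball, we obtain a free wave $v$ on $\M$ such that
\begin{equation}\label{test}
v=y^\rho V\ \text{ on }\K_1,\qquad \|v[0]\|_{\E^{1-\sigma}}\lesssim M^{\frac{3-n}2-\sigma}.
\end{equation}
As $\Phi_j(0)>0$, we may dilate $\varphi$ so that $\int\varphi^\gamma\Phi_j\ne0$.

In the variables $(z_0,Y)$, every nontrivial integer combination of $\vartheta_0,\dots,\vartheta_3$ is a linear phase whose frequency tends to infinity. Approximate $F(\Pi_a)$ uniformly by trigonometric polynomials, and apply the Riemann--Lebesgue lemma. The errors $o(1)$ are controlled by H\"older's inequality, since $q=\gamma+1$. We obtain
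\begin{equation}\label{limit}
A^{-\gamma}M^n\int_0^T\!\!\int_\M F(u_a^0)\,v\ \longrightarrow\ k_T\,c_j(a).
\end{equation}
The constant $k_T$ is the product of $\int\varphi^\gamma\Phi_j$ and of the integral of a positive function along a segment of the ray $Y=0$. In particular $k_T\ne0$.

\smallskip
\emph{Step 3: The nonlinear solution.}
Let $u_a$ be regular solutions with these data, and assume that
\begin{equation}\label{small}
\|u_a^0\|_{L^p(\K_T)}\to0,\qquad\|u_a\|_{L^p(\K_T)}\le\varepsilon_0,
\end{equation}
where $\varepsilon_0$ is small and depends only on $\K_1$ and $\gamma$. By \eqref{Harmse}, the difference $U=u_a-u_a^0$ satisfies on $\K_T$
\[
\|U\|_q\lesssim\|u_a^0\|_p^\beta\,\|u_a^0\|_q+\|U\|_p^\beta\,\|U\|_q .
\]
Hence $\|U\|_q=o(AM^{-n/q})$. Since $\|v\|_{L^q(\K_T)}\lesssim M^{-n/q}$, the limit \eqref{limit} remains true with $u_a$ in place of $u_a^0$. By \eqref{Green} and \eqref{test}, it follows that
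\begin{equation}\label{lower}
\sup_{0\le t\le T}\|u_0[t]\|_{\E^\sigma}\gtrsim A^\gamma M^{\sigma-\frac{n+3}2}
\end{equation}
if \eqref{small} holds for $a=0$. If it also holds for $a=a_*$, then $u_{a_*}-u_0$ satisfies the same lower bound.

\smallskip
\emph{Proof of} (B). Take $a=0$ and $A=M^{\frac n2-3\sigma}/\log M$. By \eqref{data}, the data tend to $0$ in $\E^\sigma$. Suppose that the solutions stay bounded in $\E^\sigma$ on $[0,T]$ along a subsequence. Here $p\le2$, and the norm of $\E^\sigma$ controls $L^2_{\mathrm{loc}}$. So \eqref{small} holds after decreasing $T$. But the right side of \eqref{lower} tends to infinity, because $\sigma<C_0$ means that $\gamma(\frac n2-3\sigma)+\sigma>\frac{n+3}2$. This is a contradiction.

\smallskip
\emph{Proof of} (A). Here $\sigma_*=C_\sharp$, and $\beta(\frac n2-3C_\sharp)-\frac32=C_\sharp$. We can therefore choose $\sigma_*<\sigma_0<\sigma_1<\frac12$ with
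\[
\beta\bigl(\tfrac n2-3\sigma_1\bigr)-\tfrac32>\sigma .
\]
Take $A=M^{\frac n2-3\sigma_1}/\log M$ and $a\in\{0,a_*\}$. The data tend to $0$ in $\E^{\sigma_1}$, and in $\E^\sigma$. The proof of Theorem \ref{LWP} provides solutions $u_a$ on $[0,1]$, whose Picard iterates are uniformly $o(1)$ for $\loc\cdot_{\sigma_1,b}$. By \eqref{rel}, $b\ge\nu/2>\sigma_0$.

Interpolating the Strichartz inclusion $X^{\frac12,\frac12+}\subset L^{2(n+1)/(n-1)}$ with $X^{0,0}=L^2$, we get $X^{\sigma_0,b}\subset L^{p_0}$, where $\frac1{p_0}=\frac12-\frac{2\sigma_0}{n+1}$. The inequality $\sigma_0>C_2$ means that $p_0>p$. Thus the iterates are uniformly $o(1)$ in $L^p(\K_1)$. They are supported in the domain of influence of the data. By \eqref{Harmse}, they are bounded in $L^q(\K_1)$ for each large $M$. Hence the solutions $u_a$ are regular and satisfy \eqref{small}.

By Step 3 and \eqref{data}, the quotient in (A) for the pair $u_{a_*},u_0$ is at least a constant times
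\[
A^\beta M^{-\frac32-\sigma}(\log M)^{-\sigma},
\]
which tends to infinity.
\end{proof}

\begin{remark}
Let $4\le n\le9$. For every $\gamma\in(\gamma_1,\gamma_2)$, Theorem \ref{LWP} reaches either the obstruction of Theorem \ref{IP}\,{\rm(A)} or the Euclidean concentration obstruction $C_2$ of \cite{LS}. For $n\ge10$, the same holds outside the interval where $C_\flat>\max\{C_\sharp,C_2\}$.
\end{remark}

\section*{Appendix A}

We prove here two elementary lemmas used in Sections \ref{Tubes} and \ref{Ill}.

\medskip\noindent\textbf{Lemma A.1.} \emph{With the notation of \eqref{tube},}
\[
\int_\T|e^{-it\sqrt{-\Delta}}f|^2\lesssim\frac1R\int\min\Bigl\{L,\frac r\alpha,\frac r{\alpha^2},\kappa r^2\Bigr\}\,|\hat f(\xi)|^2\,d\xi .
\]

\begin{proof}
By splitting $\hat f$, it suffices to prove each bound where it is the smallest one. The bound $L$ is conservation of the $L^2$ norm.

On a hyperplane $x\cdot\omega-t=\mathrm{const}$, apply Plancherel's theorem in $(t,x^\perp)$. The Jacobian is $1-\omega\cdot\xi/|\xi|=\alpha^2\theta^2/2$. Integration across a slab of width $2r/M$ gives the bound $r/\alpha^2$.

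Finally put $a=r\theta/R$ and $k=|\xi^\perp|$. For a density $\mathsf g$ on the sphere of radius $k$ in $\R^d$,
\[
\int_{|x^\perp|\le a}|\widehat{\mathsf g\,dS}|^2\lesssim\min\{a,\,a^dk^{d-1}\}\int|\mathsf g|^2dS\le\min\{a,\,a^2k\}\int|\mathsf g|^2dS .
\]
The first of these bounds follows from Plancherel's theorem on hyperplanes, after cutting the sphere into graphs, and the second from the Cauchy--Schwarz inequality. Now apply Plancherel's theorem in $(t,x\cdot\omega)$, with Jacobian $k/|\xi|$. This bounds the integral over $\{|x^\perp|\le a\}$ with the weight $\min\{a|\xi|/k,\,a^2|\xi|\}$. We have $a^2|\xi|=\kappa r^2/R$, and $a|\xi|/k\asymp r/(\alpha R)$ when $\alpha\le1$.
\end{proof}

\noindent\textbf{Lemma A.2.} \emph{Let $F_0(x)=|x|^\beta x$, with $0<\beta<1$. Let $\Psi_a(\vartheta_3)$ be the mean of $F_0(\Pi_a(\vartheta))$ over $\vartheta_0,\vartheta_1,\vartheta_2$. Then the real function $\Psi_0$ is not constant, and $\Psi_a\to0$ uniformly as $a\to\infty$.}

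\begin{proof}
Let $\mathsf h(x,c)$ be the mean of $F_0(x+c\cos\vartheta)$ over $\vartheta$. It is odd in $x$ and even in $c$. For $x>0$ it increases strictly with $|c|$, because $F_0'(x+k)>F_0'(x-k)$ for $k>0$. Using the shift $\vartheta\mapsto\vartheta+\frac\pi2$, we find
\[
\Psi_0(0)=-\Psi_0(\tfrac\pi2)=\frac1{2\pi}\int_{\cos2\vartheta>0}\bigl\{\mathsf h(\cos2\vartheta,\cos\vartheta)-\mathsf h(\cos2\vartheta,\sin\vartheta)\bigr\}\,d\vartheta>0 .
\]

Next, $F_0(k+x)-F_0(k)-F_0'(k)x$ is bounded and tends to $0$ as $|k|\to\infty$, uniformly for $|x|\le2$. Take $k=a\cos\vartheta_0$ and $x=\Pi_0(\vartheta)$. The two subtracted terms have mean zero, and we conclude by dominated convergence.
\end{proof}

\end{document}
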